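# The tower height in Green's arithmetic regularity lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green's regularity lemma says that every function $f:\mathbb F_2^n\to[0,1]$ has an $\epsilon$-regular subspace whose index is at most a tower of twos of height $O(\epsilon^{-3})$. Hosseini, Lovett, Moshkovitz and Shapira showed that height $\Omega(\epsilon^{-1})$ is necessary. We close this gap and also determine the leading constant: the optimal height is $(3/22+o(1))\epsilon^{-3}$. More generally, we determine the height asymptotically over every prime field, with separate parameters for the size of the Fourier coefficients and the fraction of exceptional cosets.

## 1. Introduction

Fix a prime $p$, and let $G=\mathbb F_p^n$ and $f:G\to[0,1]$. For a subspace $H\le G$ and a character $\chi$ of $H$, put
$$F_H(x,\chi)=\mathbb E_{h\in H}f(x+h)\overline{\chi(h)},\qquad u(f;x+H)=\max_{\chi\ne1}|F_H(x,\chi)|.$$
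The maximum is taken to be $0$ if $H=0$. The modulus $|F_H(x,\chi)|$ depends only on $\chi$ and the coset $x+H$.

A coset $A$ is *irregular* if $u(f;A)>\epsilon$. The subspace $H$ is *$(\epsilon,\delta)$-regular* if at most a $\delta$-fraction of its cosets are irregular. Let $M_p(\epsilon,\delta)$ be the least $M$ such that, for every $n$, every $f:\mathbb F_p^n\to[0,1]$ has an $(\epsilon,\delta)$-regular subspace of index at most $M$. Write $M(\epsilon)=M_2(\epsilon,\epsilon)$.

Let $\operatorname{twr}(0)=1$ and $\operatorname{twr}(j+1)=2^{\operatorname{twr}(j)}$. Let $\log^*M$ be the least $j$ with $\operatorname{twr}(j)\ge M$.

### Previous results

Green [7] proved $M(\epsilon)\le\operatorname{twr}(\lceil\epsilon^{-3}\rceil)$ and gave a lower bound of height $\Omega(\log(1/\epsilon))$. Hosseini, Lovett, Moshkovitz and Shapira [9] improved the lower bound to
$$M(\epsilon)\ge \operatorname{twr}(\lfloor 1/(16\epsilon)\rfloor).$$
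To my knowledge, the exponents $1$ and $3$ have not been improved since. They are the ones that appear in the recent papers [10] and [3], respectively. If constants are tracked, Green's energy-increment argument gives height $(1/4+o(1))\epsilon^{-2}\delta^{-1}$ for $p=2$, and $(1/8+o(1))\epsilon^{-2}\delta^{-1}$ for odd $p$.

For graphs, Gowers [6] proved the first tower-type lower bound. Fox and Lovász [4] determined the height up to a constant factor for one version of Szemerédi's lemma.

### The new result

**Theorem 1.** *Let $c_2=3/22$, and let $c_p=(p-1)/(8p)$ for odd primes $p$. For every fixed prime $p$, as $\epsilon,\delta\to0$ at arbitrary relative rates,*
$$\log^*M_p(\epsilon,\delta)=\frac{c_p+o(1)}{\epsilon^2\delta}.$$
*In particular,*
$$\log^*M(\epsilon)=\Big(\frac3{22}+o(1)\Big)\epsilon^{-3}.$$
*The same holds if only $\{0,1\}$-valued functions are allowed.*

Thus the exponent in the lower bound of [9] rises from $1$ to the optimal value $3$. The upper bound is also new. It improves the energy-increment height by a factor $6/11$ for $p=2$, and by a factor $1-1/p$ for odd $p$.

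### Method and credit

For the upper bound, we refine as usual and then add one or two random vectors back to the refined subspace.

For the lower bound, we use blocks of coordinates of tower-type growth, where the frequency used in a block depends on the earlier blocks. This framework comes from [7, 9], following [6]. The values of our function follow a lazy random walk that stops near $0$ and $1$. The use of a stopped random walk of densities is an idea of Fox and Lovász [4]. Perturbing only a small part of the space at each level appears in Conlon–Fox [2] and Fox–Pham [5].

The main difficulty is that later levels might cancel the Fourier coefficients created at a given level. We show that any subspace for which the later levels contribute appreciably is already not regular (Proposition 8).

### Notation and tools

Let $e(t)=\exp(2\pi\sqrt{-1}\,t/p)$. Put $\nu=1$ if $p=2$ and $\nu=2$ otherwise. We write $z_+=\max(z,0)$, use $A\ll B$ for $A=O(B)$, and use $A\asymp B$ for $A\ll B\ll A$.

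Besides Hoeffding's inequality and the Poisson limit theorem, we use two standard facts. They concern finite sequences of real martingale differences $D_j$, indexed so that $D_j$ is $\mathcal F_{j+1}$-measurable and $\mathbb E[D_j\mid\mathcal F_j]=0$. Write $Q=\sum_j\mathbb E[D_j^2\mid\mathcal F_j]$.

* **Rosenthal's inequality** [8, Theorem 2.12]. With an absolute implied constant, $\mathbb E(\sum_jD_j)^4\ll \mathbb EQ^2+\sum_j\mathbb ED_j^4$.
* **Martingale central limit theorem** ([1]; [8, Corollary 3.1 and the remarks after it]). Suppose that, along a sequence of such martingales, $Q$ tends in probability to a constant $\sigma_0^2>0$ and $\sum_j\mathbb ED_j^4\to0$. Then $\sum_jD_j$ tends in distribution to $N(0,\sigma_0^2)$.

## 2. The upper bound

### 2.1 A variance inequality

Let $g$ be a real function on a finite $\mathbb F_p$-vector space $W$, and let $u(g)=u(g;W)$. For odd $p$, the nontrivial Fourier coefficients of $g$ come in conjugate pairs. Hence Parseval's identity gives, for every $p$,
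$$\operatorname{Var}g\ge\nu\,u(g)^2.\tag{1}$$

Fix $b>0$. For $k\in\{1,2\}$, choose $x,h_1,\dots,h_k\in W$ independently and uniformly. Define $g_{x,h}(t)=g(x+t_1h_1+\dots+t_kh_k)$ for $t\in\mathbb F_p^k$, and put
$$\alpha_k(g)=\mathbb P\big(u(g_{x,h})>b\big),\qquad \Gamma_k(g)=\alpha_k(g)+p^k\,\mathbf 1[u(g)>p^kb].$$
Let $(\lambda_1,\lambda_2)=(9/11,2/11)$ if $p=2$, and $(\lambda_1,\lambda_2)=(1,0)$ otherwise.

**Lemma 2.** $\lambda_1\Gamma_1(g)+\lambda_2\Gamma_2(g)\le 4c_p\,b^{-2}\operatorname{Var}g$.

*Proof.* By scaling, assume $b=1$. The $p^k$ sample points are uniform and pairwise independent, so $\mathbb E\operatorname{Var}g_{x,h}=(1-p^{-k})\operatorname{Var}g$. By (1) and Markov's inequality,
$$\alpha_k(g)\le\nu^{-1}(1-p^{-k})\operatorname{Var}g.\tag{2}$$

Let $p$ be odd, so that $4c_p=(p-1)/(2p)$. If $u(g)\le p$, the lemma follows from (2). Otherwise (1) gives
$$4c_p\operatorname{Var}g\ge p(p-1)\ge p+1\ge\Gamma_1(g).$$

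Let $p=2$. We must show that $\frac32\Gamma_1(g)+\frac13\Gamma_2(g)\le\operatorname{Var}g$. If $u(g)\le2$, this follows from (2), since $\frac32\cdot\frac12+\frac13\cdot\frac34=1$. If $u(g)>4$, the left side is at most $\frac92+\frac53<16\le\operatorname{Var}g$.

Suppose finally that $2<u(g)\le4$. Write $g=c\chi+r$, where $c$ is a largest nontrivial Fourier coefficient and $\chi$ is its character. Then $\operatorname{Var}g\ge4+\operatorname{Var}r$. With probability $2^{-k}$ we have $\chi(h_1)=\dots=\chi(h_k)=1$, and then $g_{x,h}-r_{x,h}$ is constant. Therefore
$$\alpha_k(g)\le1-2^{-k}+\alpha_k(r)\le(1-2^{-k})(1+\operatorname{Var}r).$$
It follows that $\frac32\Gamma_1(g)+\frac13\Gamma_2(g)\le3+(1+\operatorname{Var}r)\le\operatorname{Var}g$. ∎

### 2.2 Refining and adding vectors back

Fix $f:G\to[0,1]$. Write $f_K(x)=\mathbb E_{h\in K}f(x+h)$. Norms are taken with respect to the uniform probability measure.

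**Lemma 3.** *Let $H\le G$ have index $N$, and let $0<\tau<1$. There is $K\le H$ with $\dim(H/K)\le2N/\tau$ such that, for every coset $A$ of $H$:*

*(a) $u(f_K;A)=u(f;A)$;*

*(b) $\mathbb E_{x\in A}|F_K(x,\chi)|^2\le\tau$ for every nontrivial character $\chi$ of $K$.*

*Proof.* We may assume $H\neq0$. For each $A$, choose a nontrivial character of $H$ attaining $u(f;A)$. Start with $K$ equal to the intersection of their kernels. On $A$, passing from $f$ to $f_K$ preserves the coefficients at characters trivial on $K$ and annihilates the others. So (a) holds for $K$ and for all its subspaces.

If (b) fails for some $A$ and $\chi$, replace $K$ by $\ker\chi$. By Parseval's identity on the cosets of the old $K$, this increases $\|f_K\|_2^2$ by at least $\mathbb E_{x\in G}|F_K(x,\chi)|^2>\tau/N$. So there are at most $N/\tau$ replacements. ∎

Fix $0<\eta<1/4$, and set
$$b=(1-\eta)\epsilon,\qquad\theta=\eta\epsilon,\qquad\tau=\eta\delta\theta^4/p^4.$$
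Iterating Lemma 3 gives a chain $G=K_0\ge K_1\ge\cdots$. For a coset $A$ of $K_i$, let $g_A$ be the restriction of $f_{K_{i+1}}$ to $A$, regarded by translation as a function on $K_i$. With $A$ a uniformly random coset of $K_i$, define
$$\alpha_{i,k}=\mathbb E_A\alpha_k(g_A),\qquad\beta_{i,k}=\mathbb P_A\big(u(f;A)>p^kb\big).$$
The numbers $\mathbb E_A\operatorname{Var}g_A=\|f_{K_{i+1}}\|_2^2-\|f_{K_i}\|_2^2$ sum over $i$ to at most $\operatorname{Var}f\le1/4$. So Lemmas 2 and 3(a) give
$$\sum_{i\ge0}\sum_{k=1}^2\lambda_k(\alpha_{i,k}+p^k\beta_{i,k})\le c_p/b^2.\tag{3}$$

**Lemma 4.** *For each $i\ge0$ and $k\in\{1,2\}$, there is a subspace $H\ge K_{i+1}$ whose fraction of irregular cosets is at most $\alpha_{i,k}+p^k\beta_{i+1,k}+\eta\delta$.*

*Proof.* Write $K=K_{i+1}$. Choose $x\in G$ and $h_1,\dots,h_k\in K_i$ independently and uniformly, and put $H=K+\langle h_1,\dots,h_k\rangle$. For $t\in\mathbb F_p^k$, write $t\cdot h=\sum_jt_jh_j$ and $x_t=x+t\cdot h$. Consider three bad events.

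1. The function $t\mapsto f_K(x_t)$ has a nontrivial Fourier coefficient of modulus greater than $b$.
2. For some $t$, we have $u(f;x_t+K)>p^kb$.
3. For some $t\ne t'$ and some nontrivial character $\chi$ of $K$, both $|F_K(x_t,\chi)|$ and $|F_K(x_{t'},\chi)|$ exceed $\theta$.

The first has probability $\alpha_{i,k}$, and the second has probability at most $p^k\beta_{i+1,k}$. Conditional on $A=x+K_i$, the points $x_t$ are uniform in $A$ and pairwise independent. By Markov's inequality, Lemma 3(b) and Parseval's identity, the third event has conditional probability at most
$$p^{2k}\theta^{-4}\sum_{\chi\ne1}\big(\mathbb E_{y\in A}|F_K(y,\chi)|^2\big)^2\le p^4\theta^{-4}\tau=\eta\delta.$$

Suppose that no bad event occurs, and let $\psi$ be a nontrivial character of $H$. Whether or not the $h_j$ are linearly independent modulo $K$, we have
$$F_H(x,\psi)=\mathbb E_t\,\overline{\psi(t\cdot h)}\,F_K(x_t,\psi|_K).$$
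If $\psi|_K$ is trivial, this is a nontrivial Fourier coefficient of $t\mapsto f_K(x_t)$, so its modulus is at most $b$. Otherwise, at most one of the $p^k$ terms has modulus above $\theta$, and that term has modulus at most $p^kb$. Then $|F_H(x,\psi)|\le b+\theta=\epsilon$.

So $x+H$ is irregular only if a bad event occurs. Averaging over $h_1,\dots,h_k$ proves the lemma. ∎

Suppose that no subspace containing $K_s$ is $(\epsilon,\delta)$-regular. By Lemma 4, $(1-\eta)\delta\le\alpha_{i,k}+p^k\beta_{i+1,k}$ for all $i<s$ and both values of $k$. Multiplying by $\lambda_k$, summing and applying (3) gives
$$s\le c_p(1-\eta)^{-3}\epsilon^{-2}\delta^{-1}.$$

It remains to bound $n_i=|G/K_i|$. With $C=3p/\tau$, we have $n_{i+1}\le n_ip^{2n_i/\tau}\le2^{Cn_i}$. Hence $2Cn_{i+1}\le2^{2Cn_i}$, and so $\log^*n_s\le s+\log^*(2C)$. We conclude that
$$\log^*M_p(\epsilon,\delta)\le\frac{c_p}{(1-\eta)^3\epsilon^2\delta}+1+\log^*(2C).$$
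The last two terms are $o(\epsilon^{-2}\delta^{-1})$, and $\eta$ is arbitrary. This proves the upper bound in Theorem 1.

## 3. The construction for the lower bound

Fix $0<\eta<1/4$. In Sections 3–5, $\epsilon$ and $\delta$ are sufficiently small, and asymptotic notation refers to $\epsilon,\delta\to0$. Estimates may depend on $p$ and $\eta$, but they are uniform in the level $j$.

### 3.1 Parameters

Let $\omega(t)=\nu\operatorname{Re}e(t)$. For uniform $t\in\mathbb F_p$,
$$\mathbb E\omega=0,\qquad\mathbb E\omega^2=\nu,\qquad\mathbb E\,\omega\bar e=1,\qquad|\omega|\le\omega(0)=\nu.$$
Set
$$(q_1,q_2)=\begin{cases}(7/6,\ 1/6)&p=2,\\ (p/(p-1),\ 0)&p\text{ odd}.\end{cases}$$
In both cases $\nu(q_1+4q_2)=1/(4c_p)$. Put
$$a=(1+\eta)\epsilon,\qquad s=\Big\lfloor\frac{c_p}{(1+\eta)^4\epsilon^2\delta}\Big\rfloor,\qquad I=[2a,1-2a],\qquad J=\Big[\frac\eta{10},1-\frac\eta{10}\Big]\subseteq I.$$

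Let $N_0$ be the largest power of $p$ that is less than $1/(2\epsilon+2\delta)$, so that $N_0\to\infty$. Let $X_0$ be an $\mathbb F_p$-vector space of size $N_0$. Define further spaces recursively by
$$Y_j=X_0\times\dots\times X_j,\qquad N_j=|Y_j|,\qquad\dim X_{j+1}=\lceil N_j^{1/4}\rceil.$$
Since $N_0$ is large, $N_{j+1}^{1/8}\ge2^{N_j^{1/8}}$. In particular,
$$N_j\ge\operatorname{twr}(j).\tag{4}$$

The fraction of points perturbed at level $j$ will be proportional to
$$\rho_j=(1+\eta)\delta+2^{-j}N_0^{-1/8}.$$
Using $N_j\ge16^jN_0$, we have
$$\rho_0=o(1),\qquad\rho_{j+1}\le\rho_j\le2\rho_{j+1},\qquad N_j^{-1/4}=o(\rho_j).\tag{5}$$
The choice of $s$ gives
$$\frac{a^2}{4c_p}\sum_{j<s}\rho_j\le\frac1{4(1+\eta)}+o(1).\tag{6}$$

Our group is $G=Y_s$. For $x\in G$, write $x_j\in X_j$ and $x_{\le j}\in Y_j$ for its projections. Functions on $Y_j$ are also regarded as functions on $G$. They are random variables under the uniform choice of $x$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $x_{\le j}$.

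### 3.2 The function

We construct functions $f_j:Y_j\to[0,1]$ and *labels* $\ell_j:Y_j\to\{0,1,2\}$ for $0\le j\le s$, and we put
$$w_j=\ell_j\cdot\mathbf 1[f_j\in I].$$
Let $f_0(0)=1$, and let $f_0=1/2$ elsewhere. For $k=1,2$, let $\ell_0$ take the value $k$ on exactly $\lfloor q_k\rho_0N_0\rfloor$ nonzero points. Let it vanish elsewhere.

To pass from level $j$ to level $j+1$, we will choose a function $L_j:Y_j\to\{0,1,2\}$ and, for each $y\in Y_j$, a linear map
$$\Lambda_y=(\xi_y,B_y):X_{j+1}\to\mathbb F_p\times Y_j.$$
For $y\in Y_j$ and $z\in X_{j+1}$, we then define
$$f_{j+1}(y,z)=f_j(y)+a\,w_j(y)\,\omega(\xi_yz),\qquad\ell_{j+1}(y,z)=L_j(B_yz).\tag{7}$$

**Lemma 5.** *The choices can be made so that every $f_j$ takes values in $[0,1]$, property (C1) holds for $0\le j\le s$, and (C2)–(C4) hold for $0\le j<s$.*

* **(C1)** *For $k=1,2$, we have $(q_k-o(1))\rho_j\le\mathbb P(w_j=k)\le q_k\rho_j$. Also $\mathbb P(\ell_j\ne0)\asymp\rho_j$ and $\mathbb P(f_j\in J)\ge2\eta/5$.*
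* **(C2)** *For any $r\le4$ distinct points $y_1,\dots,y_r\in Y_j$, the map $(\Lambda_{y_1},\dots,\Lambda_{y_r}):X_{j+1}\to(\mathbb F_p\times Y_j)^r$ is surjective.*
* **(C3)** *For every subspace $W\le X_{j+1}$ of dimension $k\in\{1,2\}$,*
$$\mathbb P_y\big(w_j(y)\ne0,\ \xi_y|_W\ne0\big)\ge\big((1-p^{-k})(q_1+q_2)-o(1)\big)\rho_j.$$
* **(C4)** *For every nonzero $v\in X_{j+1}$,*
$$\mathbb P_{y,z}\big(\ell_{j+1}(y,z)\ne0,\ \ell_{j+1}(y,z+v)\ne0\big)=o(\rho_{j+1}).$$

*Proof.* Property (C1) holds for $j=0$. Suppose that levels $0,\dots,j$ have been constructed, where $j<s$, and write $N=N_j$.

As long as every $\xi_y$ is nonzero, the distribution of $f_{j+1}$ does not depend on the choices still to be made. We have $|w_j\omega|\le2$, since $w_j\le 1$ when $p$ is odd. So $f_{j+1}$ takes values in $[0,1]$. The increments in (7) are martingale differences, so (6) and the upper bounds in (C1) give
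$$\mathbb E\big(f_{j+1}-\tfrac12\big)^2=\frac1{4N_0}+\nu a^2\sum_{t\le j}\mathbb Ew_t^2\le\frac1{4(1+\eta)}+o(1).$$
Consequently
$$\frac\eta5\le\mathbb Ef_{j+1}(1-f_{j+1})\le\frac\eta{10}+\frac14\mathbb P(f_{j+1}\in J).$$
Thus $\zeta:=\mathbb P(f_{j+1}\in I)\ge\mathbb P(f_{j+1}\in J)\ge2\eta/5$.

For $k=1,2$, let $L_j$ take the value $k$ on exactly $\lfloor q_k\rho_{j+1}N/\zeta\rfloor$ points, and let it vanish elsewhere. This is possible because $\rho_{j+1}=o(1)$. If every $\Lambda_y$ is surjective, then $B_yz$ is uniform and independent of $(y,\xi_yz)$. In that case $\ell_{j+1}$ is independent of $f_{j+1}$, and
$$q_k\rho_{j+1}-1/N\le\mathbb P(w_{j+1}=k)=\zeta\,\mathbb P(\ell_{j+1}=k)\le q_k\rho_{j+1}.$$
By (5), this gives (C1) at level $j+1$.

Now choose the linear maps $\Lambda_y$ independently and uniformly at random. A uniform linear map $X\to T$ fails to be surjective with probability at most $|T|/|X|$, by a union bound over the nonzero functionals on $T$. So (C2) fails with probability at most $N^4(pN)^4/|X_{j+1}|=o(1)$.

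For fixed $W$, the left side of (C3) is an average of $N$ independent $[0,1]$-valued variables. Its mean is $(1-p^{-k})\mathbb P(w_j\ne0)$.

For $d\in Y_j$, let $R(d)=\mathbb P_{y'\in Y_j}(L_j(y')\ne0,\ L_j(y'+d)\ne0)$. If (C2) holds, the left side of (C4) equals $\mathbb E_yR(B_yv)$. For fixed $v\neq0$, the vectors $B_yv$ are independent and uniform. So $\mathbb E_yR(B_yv)$ is also an average of $N$ independent $[0,1]$-valued variables, and its mean is $\mathbb P(L_j\ne0)^2\ll\rho_{j+1}^2$.

By Hoeffding's inequality, each of these averages is within $N^{-1/4}$ of its mean, except with probability at most $2\exp(-2N^{1/2})$. There are at most $3|X_{j+1}|^2=\exp(O(N^{1/4}))$ averages to consider. So some choice of the maps satisfies (C2) and all of these estimates. By (5), it satisfies (C3) and (C4). ∎

From now on, $f=f_s$. We will prove the following.

**Proposition 6.** *If $\epsilon$ and $\delta$ are sufficiently small, then every $(\epsilon,\delta)$-regular subspace for $f$ projects to $0$ in $Y_{s-1}$.*

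Such a subspace has index at least $N_{s-1}\ge\operatorname{twr}(s-1)$, by (4). Since $\eta$ is arbitrary, Proposition 6 implies the lower bound in Theorem 1.

### 3.3 Independence

For $j\ge1$, call $\iota_j(x)=\Lambda_{x_{\le j-1}}(x_j)\in\mathbb F_p\times Y_{j-1}$ the $j$th *instruction* of $x$. The label $\ell_j(x)$ is a function of the second component of $\iota_j(x)$. For $j\ge t$, the values $f_j(x)$ and $w_j(x)$ are determined by $x_{\le t}$ and $\iota_{t+1}(x),\dots,\iota_j(x)$.

Exposing the blocks of $x$ in order and applying (C2) gives two facts.

* **(I1)** The instruction $\iota_j$ is uniform and independent of $\mathcal F_{j-1}$. In particular, $(f_j)$ is a martingale, $\ell_j$ is independent of $\mathcal F_{j-1}$, and $\ell_0,\dots,\ell_s$ are independent.
* **(I2)** Fix $h,h'\in G$ with $h_{\le t}\ne h'_{\le t}$. Conditional on $\mathcal F_t$, the instructions $\iota_j(x+h)$ and $\iota_j(x+h')$, for $t<j\le s$, are uniform and mutually independent.

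For (I2), note that the prefixes of $x+h$ and $x+h'$ in $Y_{j-1}$ are distinct. Given $\mathcal F_{j-1}$, the pair of $j$th instructions is therefore a surjective affine function of $x_j$.

We will also use that conditional expectation on $\mathcal F_j$ commutes with translations of $G$.

## 4. Later levels contribute little to a regular subspace

Suppose that Proposition 6 is false. Then there is a sequence $(\epsilon,\delta)\to(0,0)$ such that each corresponding $f$ has an $(\epsilon,\delta)$-regular subspace $H$ with nonzero projection to $Y_{s-1}$. All limits in Sections 4 and 5 are taken along this sequence.

Let $H_j$ be the projection of $H$ to $Y_j$, and let $m_j=|H_j|$. The $m_j$ are nondecreasing powers of $p$. Let $i\le s-1$ be the least index with $H_i\ne0$.

We first check that $i\ge1$. Otherwise, choose a character $\chi$ of $X_0$ that is nontrivial on $H_0$, and regard it as a character of $G$. Since $\mathbb E[f\mid\mathcal F_0]=f_0$, regularity gives
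$$\frac1{2N_0}=|\mathbb Ef\bar\chi|\le\mathbb E_x|F_H(x,\chi|_H)|\le\epsilon+\delta.$$
This contradicts the choice of $N_0$.

Let $i\le j<s$. Let $\phi:H\to\mathbb C$ satisfy $|\phi|\le1$ and depend only on $h_{\le j}$. Define
$$D_j^\phi(x)=\frac1a\,\mathbb E_{h\in H}\phi(h)(f_{j+1}-f_j)(x+h),\qquad V_j^\phi(x)=\frac\nu{m_j}\,\mathbb E_{h\in H}|\phi(h)|^2w_j(x+h)^2.$$
These are measurable with respect to $\mathcal F_{j+1}$ and $\mathcal F_j$, respectively.

**Lemma 7.** *Omitting the superscript $\phi$, we have:*

*(a) $\mathbb E[D_j\mid\mathcal F_j]=0$;*

*(b) $\mathbb E[|D_j|^2\mid\mathcal F_j]\le V_j$, with equality if $m_{j+1}=m_j$;*

*(c) $\mathbb E[|D_j|^4\mid\mathcal F_j]\ll V_j^2$;*

*(d) $V_j\ll1/m_j$ and $\mathbb E[V_j\mid\mathcal F_{j-1}]\ll\rho_j/m_j$, pointwise.*

*Proof.* Condition on $x_{\le j}=y$. By (7),
$$D_j=\frac1{m_j}\sum_{g\in H_j}\phi(g)\,w_j(y+g)\,\Omega_g,\qquad\Omega_g=\mathbb E_{h\in H:\,h_{\le j}=g}\ \omega\big(\xi_{y+g}x_{j+1}+\xi_{y+g}h_{j+1}\big).$$
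Each $\Omega_g$ is a function of $\xi_{y+g}x_{j+1}$. By (C2), the variables $\Omega_g$ are therefore four-wise independent.

Each $\Omega_g$ is an average of translates of $\omega$, evaluated at a uniform element of $\mathbb F_p$. So it has mean $0$, modulus at most $2$ and variance at most $\nu$. If $m_{j+1}=m_j$, then $g$ determines $h_{j+1}$, and the variance is exactly $\nu$.

This proves (a) and (b). In the expansion of the fourth moment, every term in which some index occurs exactly once vanishes, which gives (c). Part (d) follows from $w_j\le\ell_j\le2$, (I1) and (C1). ∎

The total contribution of the later levels is thus controlled by
$$S=\sum_{j=i}^{s-1}\frac{\rho_j}{m_j}.$$

**Proposition 8.** $S\to0$.

*Proof.* Choose a nontrivial character $\chi$ of $H$ that depends only on $h_i$. Put $\phi=\operatorname{Re}\chi$, so that $\phi(0)=1$, $\mathbb E\phi=0$ and $\mathbb E\phi^2=1/\nu$. Write $D_j=D_j^\phi$ and $V_j=V_j^\phi$, and set
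$$Z_j(x)=\frac1a\,\mathbb E_{h\in H}\phi(h)f_j(x+h)\qquad(i\le j\le s).$$
This is a real martingale with $Z_{j+1}-Z_j=D_j$. Since $f_{i-1}$ is constant on cosets of $H$, we have $|Z_i|\le2$. Since $Z_s=a^{-1}\operatorname{Re}F_H(x,\chi)$, regularity gives
$$\mathbb P(|Z_s|>1)\le\delta.\tag{8}$$
We first show that $S$ is bounded. We then show that if $S$ does not tend to $0$, the martingale has a Poisson or Gaussian tail that is incompatible with (8).

**Step 1: $S=O(1)$.** By (C1),
$$\mathbb EV_j=\mathbb Ew_j^2/m_j\asymp\rho_j/m_j.\tag{9}$$
The values of $m_j$ at indices with $m_{j+1}>m_j$ are distinct powers of $p$. So Lemma 7(b) gives
$$\sum_{j=i}^{s-1}\mathbb E\big|V_j-\mathbb E[D_j^2\mid\mathcal F_j]\big|\ll\rho_0\sum_{r\ge1}p^{-r}=o(1).\tag{10}$$
By orthogonality of martingale differences, (9) and (10) imply $S\ll\mathbb EZ_s^2+o(1)$.

For $i\le t<s$, let $T_t=\sum_{j=t}^{s-1}w_j^2/m_j$. Then
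$$\sum_{j=t}^{s-1}V_j(x)=\nu\,\mathbb E_{h\in H}\phi(h)^2\,T_t(x+h).\tag{11}$$
Since the labels are independent,
$$\mathbb ET_t^2\le\mathbb E\Big(\sum_{j=i}^{s-1}\ell_j^2/m_j\Big)^2\ll S^2+S.\tag{12}$$
By (11), (12) and Jensen's inequality, $\mathbb E(\sum_jV_j)^2\ll S^2+S$. Rosenthal's inequality and Lemma 7(b),(c) now give $\mathbb EZ_s^4\ll(1+S)^2$. By (8) and Cauchy–Schwarz,
$$\mathbb EZ_s^2\le1+\sqrt{\delta\,\mathbb EZ_s^4}.$$
So $S\ll1+\sqrt\delta\,(1+S)$. As $\delta\to0$, it follows that $S=O(1)$ and $\mathbb EZ_s^2=O(1)$.

Using (8) again, $\mathbb E(|Z_s|-1)_+\le\sqrt{\delta\,\mathbb EZ_s^2}=o(1)$. By conditional Jensen, the same bound holds for every $Z_j$. Therefore
$$\mathbb E\big(|Z_{t'}-Z_t|-2\big)_+=o(1)\qquad\text{uniformly for }i\le t\le t'\le s.\tag{13}$$

**Step 2: for every fixed $m$, we have $\sum_{i\le j<s:\ m_j=m}\rho_j\to0$.** Suppose not. The indices with $m_j=m$ form an interval, and $\mathbb P(\ell_j\ne0)\asymp\rho_j\le\rho_0\to0$. After passing to a subsequence, we can therefore choose $t<t'$ in this interval with
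$$\sum_{t<j<t'}\mathbb P(\ell_j\ne0)\to\mu$$
for some constant $\mu\in(0,\infty)$. We have
$$Z_{t'}-Z_t=\frac1{am}\sum_{g\in H_{t'}}\phi(g)\,(f_{t'}-f_t)(x_{\le t'}+g).$$
Since $m_t=m_{t'}$, every nonzero $g\in H_{t'}$ has $g_{\le t}\ne0$. Condition on $\mathcal F_t$ and on $\iota_{t+1}(x),\dots,\iota_{t'}(x)$. The term with $g=0$ is then determined. By (I2) and the martingale property, every other term has conditional mean zero. Conditional Jensen and (13) give
$$\mathbb E\Big(\frac{|f_{t'}-f_t|}{am}-2\Big)_+=o(1).\tag{14}$$

Now consider the event that all of the following hold:

* $f_t\in J$ and $\ell_t=0$;
* exactly $3m$ of the labels $\ell_j$ with $t<j<t'$ are nonzero;
* for each of these $3m$ indices $j$, the first component of $\iota_{j+1}$ is $0$.

By (I1), all components of the instructions after level $t$ are mutually independent and independent of $\mathcal F_t$. By (C1) and the Poisson limit theorem, the event has probability at least
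$$\frac{2\eta}5\cdot\frac{\exp(-\mu)\mu^{3m}}{(3m)!}\cdot p^{-3m}-o(1),$$
which is bounded away from $0$.

On this event, the sequence $f_t,\dots,f_{t'}$ starts in $J$ and moves by at most $6ma=o(1)$ in total, so it stays in $I$. It therefore makes exactly $3m$ moves, each upwards and of size at least $a$. Thus $f_{t'}-f_t\ge3am$ with probability bounded away from $0$. This contradicts (14).

**Step 3: $S\to0$.** Suppose that $S\ge\kappa>0$ along a subsequence. By Step 2, if $r\to\infty$ slowly enough, then $\sum_{i\le j<s:\ m_j\le r}\rho_j\to0$. So there is eventually a least $t\in[i,s-1]$ with $m_t>r$, and
$$m_t\to\infty,\qquad\sum_{j=t}^{s-1}\rho_j/m_j\ge\kappa-o(1).$$
Put
$$V=\sum_{j=t}^{s-1}V_j,\qquad Q=\sum_{j=t}^{s-1}\mathbb E[D_j^2\mid\mathcal F_j],\qquad\sigma^2=\mathbb E[V\mid\mathcal F_t].$$
By Lemma 7(d), $\sigma^2\ll1/m_t+S\ll1$ pointwise. By (9), $\mathbb E\sigma^2\gg\kappa$. Hence there is a constant $c>0$ with $\mathbb P(\sigma^2\ge c)\ge c$.

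Let $\widetilde T=T_t-\mathbb E[T_t\mid\mathcal F_t]$. By (11),
$$V-\sigma^2=\nu\,\mathbb E_{h\in H}\phi(h)^2\,\widetilde T(x+h).$$
By (I2), $\widetilde T(x+h)$ and $\widetilde T(x+h')$ are orthogonal unless $h_{\le t}=h'_{\le t}$. That equality holds for a $1/m_t$ fraction of the pairs $(h,h')\in H^2$. So (12) gives $\mathbb E(V-\sigma^2)^2\ll1/m_t$. Together with (10), this shows that $\mathbb E|Q-\sigma^2|=o(1)$.

Also, Lemma 7(c),(d) gives
$$\sum_{j=t}^{s-1}\mathbb ED_j^4\ll\sum_{j=t}^{s-1}\mathbb EV_j^2\ll S/m_t=o(1).$$
Combining these estimates with (13), the nonnegative variable
$$\mathcal E=|Q-\sigma^2|+\sum_{j=t}^{s-1}D_j^4+\big(|Z_s-Z_t|-2\big)_+$$
has mean $o(1)$.

We can therefore choose an atom $A$ of $\mathcal F_t$ on which $\sigma^2\ge c$ and $\mathbb E[\mathcal E\mid A]\le\mathbb E\mathcal E/c=o(1)$. Pass to a subsequence along which the value of $\sigma^2$ on $A$ tends to some $\sigma_0^2>0$. Conditional on $A$, the differences $D_t,\dots,D_{s-1}$ satisfy the hypotheses of the martingale central limit theorem. So the conditional law of $Z_s-Z_t$ tends to $N(0,\sigma_0^2)$.

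In particular, $\mathbb P(|Z_s-Z_t|>3\mid A)$ is bounded away from $0$. This contradicts $\mathbb E[\mathcal E\mid A]=o(1)$. ∎

## 5. Counting irregular cosets

We now finish the proof of Proposition 6 by showing that more than a $\delta$-fraction of the cosets of $H$ are irregular.

Let $j\in\{i-1,i\}$. Call $y\in Y_j$ a *witness* if there is a nontrivial character $\chi$ of $H$, depending only on $h_{\le j+1}$, such that
$$\big|\mathbb E_{h\in H}f_{j+1}(x+h)\overline{\chi(h)}\big|\ge a\qquad\text{whenever }x_{\le j}=y.\tag{15}$$
The coefficient $F_H(x,\chi)$ differs from the average in (15) by $a\sum_{t=j+1}^{s-1}D_t^{\bar\chi}(x)$. By Lemma 7(a),(b),(d) and Proposition 8,
$$\mathbb E\Big[\Big|\sum_{t=j+1}^{s-1}D_t^{\bar\chi}\Big|^2\ \Big|\ x_{\le j}=y\Big]\ll S=o(1).$$
Since $a-\epsilon\gg a$, Chebyshev's inequality gives, uniformly over all witnesses $y$,
$$\mathbb P(x+H\text{ is irregular}\mid x_{\le j}=y)=1-o(1).\tag{16}$$

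**Witnesses at level $i-1$.** Let $W=\{h_i:h\in H\}$, a nonzero subspace of $X_i$. Put
$$E=\{y\in Y_{i-1}:w_{i-1}(y)\ne0,\ \xi_y|_W\ne0\}.$$
For $y\in E$, the character $\chi(h)=e(\xi_yh_i)$ is nontrivial on $H$. Since $H_{i-1}=0$, formula (7) shows that the left side of (15) equals $a\,w_{i-1}(y)\ge a$. So every $y\in E$ is a witness.

If $p$ is odd, apply (C3) to a one-dimensional subspace of $W$, noting that $(1-1/p)(q_1+q_2)=1$. If $p=2$ and $\dim W\ge2$, apply (C3) to a two-dimensional subspace, noting that $\frac34(q_1+q_2)=1$. In both cases $\mathbb P(E)\ge(1-o(1))\rho_{i-1}$. By (16), the fraction of irregular cosets is at least $(1-o(1))(1+\eta)\delta>\delta$, a contradiction.

There remains the case $p=2$ and $W=\{0,v\}$. Here (C3) gives
$$\mathbb P(E)\ge(2/3-o(1))\rho_{i-1}.$$

**Witnesses at level $i$.** Regard $v$ as an element of $Y_i$, so that $H_i=\{0,v\}$. Put
$$E'=\{y\in Y_i:w_i(y)=2,\ w_i(y+v)=0,\ w_{i-1}(y)=0\}.$$
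By (C1), (C4) and the independence of the labels,
$$\mathbb P(E')\ge\mathbb P(w_i=2)-o(\rho_i)-\mathbb P(\ell_{i-1}\ne0)\,\mathbb P(\ell_i\ne0)=(1/6-o(1))\rho_i.$$

Fix $y\in E'$. Let $\psi(h)=(-1)^{\xi_yh_{i+1}}$. Let $\vartheta$ be the nontrivial character of $H$ that equals $1$ when $h_i=0$ and $-1$ when $h_i=v$.

Suppose that $x_{\le i}=y$. Since $w_{i-1}(y)=0$, the function $f_i$ is constant on $x+H$. So for $h\in H$, formula (7) gives
$$\begin{aligned}f_{i+1}(x+h)&=f_i(y)+2a\,(-1)^{\xi_yx_{i+1}}\,\psi(h)\,\mathbf 1[h_i=0]\\&=f_i(y)+a\,(-1)^{\xi_yx_{i+1}}\big(\psi(h)+\psi(h)\vartheta(h)\big).\end{aligned}$$
The characters $\psi$ and $\psi\vartheta$ are distinct, so at least one of them is nontrivial. That character satisfies (15), so $y$ is a witness. The left side of (15) is unchanged when $x$ is translated by an element of $H$, so $y+v$ is also a witness.

The three events $x_{\le i-1}\in E$, $x_{\le i}\in E'$ and $x_{\le i}\in E'+v$ are pairwise disjoint. By (16), the fraction of irregular cosets is at least
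$$\Big(\frac23-o(1)\Big)\rho_{i-1}+2\Big(\frac16-o(1)\Big)\rho_i\ge(1-o(1))(1+\eta)\delta>\delta.$$
This contradiction proves Proposition 6, and with it the lower bound in Theorem 1. ∎

## 6. Indicator functions

Finally, we show that $M=M_p(\epsilon,\delta)$ does not change if only $\{0,1\}$-valued functions are allowed. The argument is random rounding, as in [9].

Choose $f:G\to[0,1]$ with no $(\epsilon,\delta)$-regular subspace of index less than $M$. Since $G$ is finite, there is $\gamma>0$ such that $u(f;A)>\epsilon+\gamma$ for every irregular coset $A$ of every subspace. Let $G'=G\times\mathbb F_p^r$ and $f'(x,z)=f(x)$.

If $H'\le G'$ has index less than $M$, then so does its projection $H\le G$. Pulling characters back from $H$ to $H'$ shows that
$$u(f';(x,z)+H')\ge u(f;x+H).$$
So $u(f';A')>\epsilon+\gamma$ for more than a $\delta$-fraction of the cosets $A'$ of $H'$.

Form a random set $P\subseteq G'$ by including each point $x'$ independently with probability $f'(x')$. There are $|G'|^{O_M(1)}$ triples consisting of a subspace of index less than $M$, one of its cosets and one of its characters. For each triple, apply Hoeffding's inequality to the real and imaginary parts. The corresponding coefficients of $\mathbf 1_P$ and $f'$ then differ by more than $\gamma$ with probability at most $4\exp(-\gamma^2|G'|/M)$.

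For large $r$, there is therefore a set $P$ for which all these differences are at most $\gamma$. Its indicator function has no $(\epsilon,\delta)$-regular subspace of index less than $M$. This completes the proof of Theorem 1. ∎
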